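\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DiffS}{\mathrm{Diff}^{\infty}(\mathbb{S}^{1})}
\newcommand{\DiffC}{\mathrm{Diff}^{1}(\mathbb{S}^{1})}
\newcommand{\D}[1]{\mathcal{D}^{#1}(\mathbb{S}^{1})}
\newcommand{\Hloc}{H^{1}_{\mathrm{loc}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[A short proof of geodesic completeness]{A Short Proof of Geodesic Completeness for $H^{s}$-metrics on the Diffeomorphism Group of the Circle}
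\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58D05, 35Q53}
\keywords{Euler equation; diffeomorphism group; conservation of momentum}

\begin{abstract}
We derive the geodesic completeness of the right-invariant $H^{s}$-metric on the diffeomorphism group of the circle, for real $s>3/2$, from an ordinary differential equation on $C^{1}$-diffeomorphisms and a regularity bootstrap, assuming no local well-posedness theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Several equations of fluid mechanics describe geodesics of right-invariant Sobolev metrics on the group $\DiffS$. The $H^{1}$-metric gives the Camassa--Holm equation~\cite{Kou1999}, whose solutions may break down in finite time~\cite{CE1998}. Short-time existence of geodesics for the $H^{s}$-metric is due to Constantin and Kolev~\cite{CK2003} for integers $s\ge 1$, and to Escher and Kolev~\cite{EK2014a} for real $s \ge 1/2$. Both works use the method of Ebin and Marsden~\cite{EM1970} on the Hilbert manifolds $\D{q}$ of diffeomorphisms of class $H^{q}$. The purpose of this note is to give an elementary proof of the following global result.

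\begin{thm}[Escher--Kolev, \cite{EK2014b}]\label{thm:main}
Let $s>3/2$ and $q \ge 2s+1$ be real numbers. For the right-invariant $H^{s}$-metric, each initial datum in $T\D{q}$ determines a unique maximal geodesic in $\D{q}$, and this geodesic is defined on all of $\RR$. The same is true on $\DiffS$.
\end{thm}

Two routes to completeness are in common use. The proof in~\cite{EK2014b} starts from the smoothness of the spray, established in~\cite{EK2014a}. It then constructs a complete distance on $\D{q}$, derives a blow-up criterion, and bounds the higher norms of the velocity and of the flow by means of mollifiers, the Kato--Ponce inequality and a series of Gronwall arguments. The second route~\cite{BEK2015,BV2017,BHM2025}, which works in any dimension, observes that the metric is strong on $\D{s}$, so that right-invariance gives a uniform existence time. Regularity is then raised in integer steps by the no-loss-no-gain argument of~\cite{EM1970}. This route requires the metric to be smooth on $\D{s}$. For non-integer $s$, both proofs thus rest on a substantial theorem, obtained from multilinear commutator estimates of all orders: the conjugate of a Fourier multiplier by a Sobolev diffeomorphism depends smoothly on the diffeomorphism.

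We use neither this theorem nor any differential inequality for a higher norm. Besides the Picard--Lindel\"{o}f theorem, we only need the basic properties of Sobolev functions that serve to write down the geodesic equation. A geodesic $\varphi$ issued from the identity, with Eulerian velocity $u$ and initial momentum $m_{0}$, satisfies
\begin{equation}\label{eq:two-identities}
  u = (1-\partial_{x}^{2})^{-s}\left[ \frac{m_{0}}{\varphi_{x}^{2}}\circ\varphi^{-1}\right],
  \qquad
  \log \varphi_{x}(t) = \int_{0}^{t} u_{x}\circ\varphi \, dt'.
\end{equation}
By the first identity $u$ is smoother than $\varphi$, and by the second $\varphi$ is as smooth as $u$. Hence a solution which is merely $C^{1}$ automatically has all the regularity that $m_{0}$ allows. In $C^{1}$, local existence is immediate, and conservation of energy excludes blow-up.

Several ingredients are borrowed. The first identity is the classical conservation of momentum, see~\cite{CK2003}. Turning such a law into a differential equation for $\varphi$ is the particle-trajectory method of hydrodynamics~\cite{Ebi1984,MB2002}, recently used to prove breakdown for metrics of low order~\cite{BPV2024,BHPV2026}. The closest earlier work is Theorem~2 of Mumford and Michor~\cite{MM2013}, who attribute it to Trouv\'{e} and Younes~\cite{TY2005}. It solves the particle equation globally among $C^{1}$-diffeomorphisms of $\RR^{n}$, for a family of differential operators of high order. Our Lemma~\ref{lem:Lipschitz} and the continuation argument of Section~\ref{sec:global} follow that proof. Sobolev solutions, however, are treated in~\cite{MM2013} by separate energy estimates. Our contribution is Theorem~\ref{thm:regularity}, which shows that the $C^{1}$ argument already yields Theorem~\ref{thm:main} for all real $s$ and $q$ in the stated range. Its alternation between transport and elliptic regularity is in the spirit of the classical theory of planar ideal fluids.

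The note is organized as follows. Section~\ref{sec:metrics} fixes the setting and characterizes geodesics by their momentum. In Section~\ref{sec:ODE} we solve the particle equation locally in $C^{1}$, and in Section~\ref{sec:regularity} we show that its solution is a geodesic in $\D{q}$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global}. Appendix~\ref{app:spray} contains the routine verification that the spray is continuous.

\section{Right-invariant metrics and their conservation laws}
\label{sec:metrics}

Throughout, $s>3/2$ and $q\ge 2s+1$. Function spaces are taken over $\Circle=\RR/2\pi\ZZ$ unless stated otherwise. We represent an orientation preserving diffeomorphism by a lift $\varphi=\id+f$, with $f$ periodic and $\varphi_{x}>0$; this is harmless because paths can be lifted. Requiring $f$ to be in $C^{1}$, in $H^{\sigma}$ (where $\sigma>3/2$) or in $C^{\infty}$ defines $\DiffC$, $\D{\sigma}$ and $\DiffS$. Each is an open subset of the corresponding affine space. We use two standard facts, for which we refer to~\cite{IKT2013} and~\cite[Section~2 and Appendix~B]{EK2014a}.

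\begin{enumerate}
  \item[(F1)] For $\rho>1/2$, the space $H^{\rho}$ is a Banach algebra, and $H^{\rho+k}$ embeds in $C^{k}$. In particular, $f\mapsto e^{f}$ is continuous on $H^{\rho}$.
  \item[(F2)] For $\sigma>3/2$ and $0\le\rho\le\sigma$, inversion is continuous on $\D{\sigma}$, and composition is continuous from $H^{\rho}\times\D{\sigma}$ to $H^{\rho}$.
\end{enumerate}

By uniform continuity, (F2) also holds with $\DiffC$ in place of $\D{\sigma}$ and with $C^{0}$ or $C^{1}$ in place of $H^{\rho}$.

The \emph{inertia operator} $A=(1-\partial_{x}^{2})^{s}$ is the Fourier multiplier with symbol $(1+k^{2})^{s}$. It maps $H^{\rho+2s}$ isomorphically onto $H^{\rho}$, and we normalize the $H^{s}$-norm by $\norm{u}_{H^{s}}^{2}=\int_{\Circle} uAu\,dx$. The right-invariant $H^{s}$-metric gives a tangent vector $v$ at $\varphi$ the length $\norm{v\circ\varphi^{-1}}_{H^{s}}$. As in~\cite{EK2014b}, a \emph{geodesic} in $\D{q}$ is an integral curve of the spray, that is, a solution $(\varphi,v)\in C^{1}(I,\D{q}\times H^{q})$, on an open interval $I$, of
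\begin{equation}\label{eq:geodesic}
  \varphi_{t}=v, \qquad v_{t}=S(v\circ\varphi^{-1})\circ\varphi,
\end{equation}
where
\begin{equation*}
  S(u)=A^{-1}\left\{[A,u]u_{x}-2(Au)u_{x}\right\}.
\end{equation*}
The map $S$ is continuous on $H^{q}$, see Lemma~\ref{lem:spray}. The following conservation laws are well known. We include the proof because we also need the converse statement.

\begin{lem}\label{lem:conservation}
Let $\varphi\in C^{1}(I,\D{q})$, and set $v=\varphi_{t}$, $u=v\circ\varphi^{-1}$ and $m=Au$. Then $(\varphi,v)$ is a geodesic if and only if $(m\circ\varphi)\varphi_{x}^{2}$ is independent of $t$. In that case $\norm{u}_{H^{s}}$ is constant.
\end{lem}

\begin{proof}
By (F2) we have $u\in C^{0}(I,H^{q})$. Hence $m\in C^{0}(I,H^{1})$ and
\begin{equation*}
  w:=um_{x}+2mu_{x}\in C^{0}(I,L^{2}), \qquad S(u)=uu_{x}-A^{-1}w .
\end{equation*}
We show that each of the two conditions is equivalent to
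\begin{equation}\label{eq:Euler}
  m\in C^{1}(I,L^{2}) \quad\text{and}\quad m_{t}=-w.
\end{equation}
Note that $(t,x)\mapsto(t,\varphi(t,x))$ is a $C^{1}$-diffeomorphism of $I\times\Circle$. It therefore preserves the classes $C^{1}$ and $\Hloc$ on $I\times\Circle$, and the chain rule holds in both.

(i) The function $v$ is $C^{1}$ on $I\times\Circle$ if and only if $u$ is. This is the case under either \eqref{eq:geodesic} or \eqref{eq:Euler}, and then
\begin{equation*}
  v_{t}-S(u)\circ\varphi=\left(u_{t}+A^{-1}w\right)\circ\varphi .
\end{equation*}
For a geodesic we get $u_{t}=-A^{-1}w$ pointwise. Integrating in time and applying $A$ gives~\eqref{eq:Euler}. Conversely, \eqref{eq:Euler} gives $v_{t}=S(u)\circ\varphi$ pointwise. The right-hand side lies in $C^{0}(I,H^{q})$, so $v\in C^{1}(I,H^{q})$ and $(\varphi,v)$ is a geodesic.

(ii) Since $\varphi_{x}$ is positive and $C^{1}$ on $I\times\Circle$, the function $(m\circ\varphi)\varphi_{x}^{2}$ is in $\Hloc(I\times\Circle)$ if and only if $m$ is. Both lie in $C^{0}(I,H^{1})$, so this is the case if the former is independent of $t$, or if \eqref{eq:Euler} holds. Using $\varphi_{tx}=(u_{x}\circ\varphi)\varphi_{x}$, we then find
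\begin{equation*}
  \partial_{t}\left[(m\circ\varphi)\varphi_{x}^{2}\right]=\left[(m_{t}+w)\circ\varphi\right]\varphi_{x}^{2},
\end{equation*}
which proves the second equivalence.

Finally, \eqref{eq:Euler} and the symmetry of $A^{-1}$ yield
\begin{equation*}
  \frac{d}{dt}\int_{\Circle} mA^{-1}m\,dx=-2\int_{\Circle} uw\,dx=-2\int_{\Circle}(u^{2}m)_{x}\,dx=0 . \qedhere
\end{equation*}
\end{proof}

\section{A differential equation on $\DiffC$}
\label{sec:ODE}

Composition on the right with a fixed element of $\D{q}$ is a bounded linear operator on $H^{q}$ and does not change $v\circ\varphi^{-1}$. It thus maps geodesics to geodesics, and we need only consider initial data $(\id,v_{0})$. Fix $v_{0}\in H^{q}$, let $m_{0}:=Av_{0}\in H^{q-2s}\subset C^{0}$, and define
\begin{equation}\label{eq:U}
  U(\varphi):=A^{-1}\left[\frac{m_{0}}{\varphi_{x}^{2}}\circ\varphi^{-1}\right], \qquad \varphi\in\DiffC .
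\end{equation}
The bracket depends continuously on $\varphi$ as an element of $C^{0}\subset L^{2}$. Hence $U$ is continuous from $\DiffC$ to $H^{2s}\subset C^{2}$. Moreover $U(\id)=v_{0}$. By Lemma~\ref{lem:conservation}, the geodesics with initial datum $(\id,v_{0})$ are exactly those solutions of
\begin{equation}\label{eq:ODE}
  \varphi_{t}=U(\varphi)\circ\varphi, \qquad \varphi(0)=\id,
\end{equation}
which belong to $C^{1}(I,\D{q})$. We solve this equation in the larger space $\DiffC$.

\begin{lem}\label{lem:Lipschitz}
The map $\varphi\mapsto U(\varphi)\circ\varphi$ is locally Lipschitz from $\DiffC$ to $C^{1}$.
\end{lem}

\begin{proof}
The operator $A^{-1}$ is the convolution with
\begin{equation*}
  G(x)=\frac{1}{2\pi}\sum_{k\in\ZZ}\frac{e^{ikx}}{(1+k^{2})^{s}},
\end{equation*}
and $G\in C^{2}$ because $2s-2>1$. The substitution $y=\varphi(z)$ in the convolution integral gives
\begin{align*}
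  (U(\varphi)\circ\varphi)(x) &= \int_{\Circle} G\big(\varphi(x)-\varphi(z)\big)\frac{m_{0}(z)}{\varphi_{x}(z)}\,dz,
  \\
  (U(\varphi)\circ\varphi)_{x}(x) &= \varphi_{x}(x)\int_{\Circle} G'\big(\varphi(x)-\varphi(z)\big)\frac{m_{0}(z)}{\varphi_{x}(z)}\,dz.
\end{align*}
On each of the open sets $\{1/R<\varphi_{x}<R\}$, every factor is bounded and is a Lipschitz function of $\varphi$ for the $C^{1}$-norm, uniformly in $x$ and $z$.
\end{proof}

By the Picard--Lindel\"{o}f theorem, \eqref{eq:ODE} has a unique maximal solution
\begin{equation*}
  \varphi\in C^{1}(J,\DiffC), \qquad J=(t^{-},t^{+}).
\end{equation*}
From now on $\varphi$ denotes this solution. We set $u:=U(\varphi)\in C^{0}(J,C^{2})$ and $\lambda:=\log\varphi_{x}$. Differentiating \eqref{eq:ODE} in $x$ gives $\lambda_{t}=u_{x}\circ\varphi$. We have thus obtained the identities~\eqref{eq:two-identities}, in the form
\begin{equation}\label{eq:loop}
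  u=A^{-1}\left[(m_{0}e^{-2\lambda})\circ\varphi^{-1}\right],
  \qquad
  \lambda(t)=\int_{0}^{t}u_{x}\circ\varphi\,dt' .
\end{equation}

\section{The regularity of solutions}
\label{sec:regularity}

The key point is that the solution keeps the regularity of its initial datum on the whole interval $J$.

\begin{thm}\label{thm:regularity}
The maximal solution of \eqref{eq:ODE} belongs to $C^{1}(J,\D{q})$. In particular, $(\varphi,\varphi_{t})$ is a geodesic in $\D{q}$.
\end{thm}

\begin{proof}
Since $u\in C^{0}(J,C^{2})$, we have $u_{x}\circ\varphi\in C^{0}(J,C^{1})$, and therefore $\lambda\in C^{0}(J,H^{1})$.

Suppose that $\lambda\in C^{0}(J,H^{\rho})$ for some $\rho\in[1,q-1]$, and put
\begin{equation*}
  \kappa:=\min(\rho,q-2s)\ge 1, \qquad \tau:=\min(\rho+1,q-1).
\end{equation*}
By (F1) we have $m_{0}e^{-2\lambda}\in C^{0}(J,H^{\kappa})$ and $\varphi_{x}=e^{\lambda}\in C^{0}(J,H^{\rho})$, whence $\varphi\in C^{0}(J,\D{\rho+1})$. The first identity in~\eqref{eq:loop} and (F2) now give
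\begin{equation*}
  u\in C^{0}(J,H^{\kappa+2s})\subset C^{0}(J,H^{\tau+1}),
\end{equation*}
because $\kappa+2s=\min(\rho+2s,q)\ge\min(\rho+2,q)=\tau+1$. As $\tau\le\rho+1$, we may apply (F2) again to get $u_{x}\circ\varphi\in C^{0}(J,H^{\tau})$. The second identity in~\eqref{eq:loop} then shows that $\lambda\in C^{0}(J,H^{\tau})$.

Starting from $\rho=1$ and repeating this step, we reach $\tau=q-1$ after finitely many steps. At that point $u\in C^{0}(J,H^{q})$ and $\varphi\in C^{0}(J,\D{q})$. Thus $\varphi_{t}=u\circ\varphi\in C^{0}(J,H^{q})$, and $\varphi\in C^{1}(J,\D{q})$.
\end{proof}

\section{Global geodesics}
\label{sec:global}

It remains to see that the solution cannot leave $\DiffC$ in finite time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:regularity}, $(\varphi,\varphi_{t})$ is a geodesic on $J$ with initial datum $(\id,v_{0})$. Every geodesic with this datum solves~\eqref{eq:ODE}, and is therefore a restriction of it. We must show that $J=\RR$.

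By Lemma~\ref{lem:conservation}, $\norm{u}_{H^{s}}$ is constant. Since $s>3/2$, there is a constant $K$ such that $\norm{u(t)}_{C^{1}}\le K$ on $J$, and so
\begin{equation*}
  \abs{\varphi_{t}}=\abs{u\circ\varphi}\le K, \qquad \abs{\lambda_{t}}=\abs{u_{x}\circ\varphi}\le K .
\end{equation*}
Suppose that $t^{+}<\infty$. Then $\varphi(t)$ and $\lambda(t)$ converge uniformly as $t\uparrow t^{+}$, and $\varphi_{x}=e^{\lambda}$ converges uniformly to a positive function. Hence $\varphi(t)$ has a limit in $\DiffC$. By Lemma~\ref{lem:Lipschitz}, we can restart the differential equation from this limit and continue $\varphi$ beyond $t^{+}$, a contradiction. Thus $t^{+}=+\infty$, and in the same way $t^{-}=-\infty$.

Finally, let $v_{0}$ be smooth. Equation~\eqref{eq:ODE} does not involve $q$, so its solution is a global geodesic in $\D{q}$ for every $q\ge 2s+1$. It is therefore a global geodesic in $\DiffS$, unique because it is unique in $\D{q}$. It is smooth in time by~\eqref{eq:geodesic}, since composition and inversion are smooth on $\DiffS$~\cite{Ham1982} and $S$ is a continuous quadratic map on $C^{\infty}$. General smooth data follow by right translation.
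\end{proof}

\begin{rem}
The particular form of $A$ plays no role. The proof applies, for $q\ge r+1$, to any Fourier multiplier whose symbol is even, positive and comparable to $(1+k^{2})^{r/2}$ with $r>3$, provided that $S$ is continuous on $H^{q}$. It does not reach the critical order $s=3/2$, where neither $G\in C^{2}$ nor $H^{s}\subset C^{1}$ holds. For that case see~\cite{PW2018,BKP2020}.
\end{rem}

\appendix

\section{Continuity of the spray}
\label{app:spray}

The following known fact says that~\eqref{eq:geodesic} makes sense on $T\D{q}$. We prove it so as not to rely on the local theory of~\cite{EK2014a}.

\begin{lem}\label{lem:spray}
The quadratic map $S$ is continuous from $H^{q}$ to $H^{q}$.
\end{lem}

\begin{proof}
It suffices to bound the bilinear expressions $(Af)g_{x}$ and $[A,f]g_{x}$ in $H^{q-2s}$ by a multiple of $\norm{f}_{H^{q}}\norm{g}_{H^{q}}$. For the first, this follows from (F1). With $\jb{k}:=(1+k^{2})^{1/2}$, the $k$-th Fourier coefficient of the second is
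\begin{equation*}
  \sum_{j+l=k}\left(\jb{j+l}^{2s}-\jb{l}^{2s}\right) il\,\hat{f}_{j}\,\hat{g}_{l}.
\end{equation*}
Let $M:=\max(\jb{j},\jb{l})$. Since $\jb{\xi}\le 2M$ for $\xi$ between $l$ and $j+l$, the mean value theorem gives
\begin{equation*}
  \jb{j+l}^{q-2s}\abs{\jb{j+l}^{2s}-\jb{l}^{2s}}\abs{l}
  \lesssim M^{q-1}\abs{j}\abs{l}
  \le \jb{j}^{q}\jb{l}+\jb{j}\jb{l}^{q}.
\end{equation*}
We conclude by Young's inequality $\ell^{2}\ast\ell^{1}\subset\ell^{2}$ and the Cauchy--Schwarz bound $\sum_{j}\jb{j}\vert\hat{f}_{j}\vert\lesssim\norm{f}_{H^{q}}$, applied to both $f$ and $g$.
\end{proof}

\end{document}
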